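\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Self-induced systems: a short proof]{A short proof of the characterization of self-induced systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durand, Ormes and Petite proved that the self-induced minimal Cantor systems are, up to conjugacy, the subshifts of primitive, aperiodic, recognizable substitutions on compact zero-dimensional alphabets, and that finite alphabets give exactly the expansive ones.
We obtain both results from one elementary argument.
An explicit formula modifies the self-induction so that all return times are at least two, and the substitution is then read directly on the orbits.
No Bratteli diagrams, invariant measures or results on non-primitive substitutions are needed.
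We also recover the description of the self-induced odometers.
\end{abstract}

\maketitle

\section{Introduction}

First return maps have served to compare dynamical systems since the work of Kakutani \cite{Kak}.
A minimal Cantor system is called self-induced when it is conjugate to its own first return map on some proper clopen set.
The $p$-adic odometers have this property.
So do the aperiodic primitive substitution subshifts, by the recognizability theorem of Moss\'e \cite{Mos92,Mos96}.

\medskip

Durand, Ormes and Petite \cite{DOP} showed that substitutions account for all examples, provided infinite alphabets are allowed.
A minimal Cantor system is self-induced if and only if it is conjugate to the subshift of a primitive, aperiodic, recognizable substitution on a compact zero-dimensional alphabet \cite[Theorems 32 and 33]{DOP}.
If the system is expansive, a finite alphabet suffices \cite[Theorem 14]{DOP}.
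The latter result has been applied to speedups \cite{AAO} and to mapping class groups \cite{SY}, and substitutions on compact alphabets are studied systematically in \cite{MRW}.

\medskip

In both theorems the difficulty is primitivity: a return time equal to $1$ may produce a letter that never grows.
It is overcome in \cite{DOP} in two different ways.
For the general theorem, the inducing set is moved inside a small clopen set.
This uses estimates on invariant measures, Bratteli--Vershik models \cite{HPS}, their behaviour under induction \cite{GPS}, and a comparison argument from \cite{GW}.
For the expansive theorem, return words and block presentations give a substitution which may fail to be primitive.
One then invokes the theorem that minimal substitutive subshifts are conjugate to primitive ones \cite{DHS,Dur}; see also \cite{MR} for a later treatment of this step.
We know of no other proof of either characterization.

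\medskip

The purpose of this note is to replace both arguments by a single inequality.
In Section \ref{sec:prelim} we observe that a self-induction can be slid along the orbits, and we slide one of its powers so that all return times become at least $2$ (Proposition \ref{prop:space}).

In Section \ref{sec:general} we deduce the general characterization (Theorem \ref{thm:general}).
The bound on the return times gives primitivity at once.
The proof uses only compactness and the definitions.

In Section \ref{sec:special} the same bound shows that, for a subshift, the substitution descends to the finite alphabet of words of a suitable length (Theorem \ref{thm:expansive}).
Moss\'e's theorem is quoted only for the classical converse, as it is in \cite{DOP}.
We finish with the odometers (Proposition \ref{prop:odo}).

\medskip

Several ingredients are borrowed.
The substitution whose alphabet is the phase space itself is that of \cite{DOP}.
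Moving a cross-section to change its return time by a coboundary is standard, see \cite{BH}.
Producing the coboundary from an extremum of ergodic sums is familiar from queueing theory \cite{Loy} and from the Ma\~n\'e--Conze--Guivarc'h lemma of ergodic optimization, see \cite{Jen}.
Substitutions on blocks are classical \cite{Que} and also appear in \cite{DOP}, and Theorem \ref{thm:expansive} has a geometric relative for pseudo-self-similar tilings \cite{PS}.
The contribution here is to apply the coboundary formula to a self-induction and to derive both theorems from it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Induced systems}

A homeomorphism $T$ of a non-empty compact metric space $X$ is \emph{minimal} if all its orbits are dense.
Finitely many translates of any non-empty open set $V$ then cover $X$.
Hence $V$ is visited with \emph{bounded gaps}: for some $N$, any $N$ consecutive points of any orbit include a point of $V$.
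If moreover $X$ is a Cantor set, $(X,T)$ is a \emph{minimal Cantor system}.
Such a system has no periodic point, so the integer $n$ is determined by the pair $(x,T^nx)$.

Let $(X,T)$ be a minimal Cantor system and $U\subset X$ a non-empty clopen set.
The return time $r_U(x)=\min\{n\geq 1: T^nx\in U\}$ is continuous.
The \emph{induced map} $T_U\colon x\mapsto T^{r_U(x)}x$ is a homeomorphism of $U$, and its orbits are the intersections of the $T$-orbits with $U$.

\begin{definition}
A \emph{self-induction} of $(X,T)$ is a homeomorphism $\varphi$ from $X$ onto a clopen set $U\subsetneq X$ such that $\varphi\circ T=T_U\circ\varphi$.
The system is \emph{self-induced} if it has a self-induction.
\end{definition}

A self-induction satisfies
\begin{equation}\label{eq:height}
\varphi(Tx)=T^{r(x)}\varphi(x)\qquad (x\in X),
\end{equation}
where $r=r_U\circ\varphi$.
We call $r$ its \emph{height}.
It is not identically $1$, since $TU\neq U$ by minimality.
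The following criterion is a form of the usual description of $X$ as a tower over $U$.

\begin{lemma}\label{lem:tower}
Let $(X,T)$ be a minimal Cantor system.
Let $\varphi\colon X\to X$ and $r\colon X\to\{1,2,\dots\}$ be continuous maps satisfying \eqref{eq:height}, with $r\not\equiv 1$.
Then these three conditions are equivalent.
\begin{itemize}
\item[(a)] $\varphi$ is a self-induction (necessarily of height $r$).
\item[(b)] If $\varphi(x)$ and $\varphi(y)$ lie in the same orbit, then so do $x$ and $y$.
\item[(c)] Each point of $X$ equals $T^j\varphi(x)$ for exactly one pair $(x,j)$ with $x\in X$ and $0\leq j<r(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\tilde X=\{(x,j):x\in X,\ 0\leq j<r(x)\}$ is compact, and the map $P\colon\tilde X\to X$, $(x,j)\mapsto T^j\varphi(x)$, is continuous.

(a) $\Rightarrow$ (b).
Two points of $U=\varphi(X)$ in the same $T$-orbit are in the same $T_U$-orbit, and $\varphi$ is a conjugacy.

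(b) $\Rightarrow$ (c).
By \eqref{eq:height}, the points $\varphi(T^kx)$, $k\in\mathbb Z$, cut the orbit of $\varphi(x)$ into consecutive segments of lengths $r(T^kx)$.
So $P$ maps the part of $\tilde X$ above the orbit of $x$ bijectively onto the orbit of $\varphi(x)$.
By (b), $P$ is injective.
Its image is closed and contains an orbit, so it is onto.

(c) $\Rightarrow$ (a).
Now $P$ is a homeomorphism.
Thus $\varphi$ is a homeomorphism onto the clopen set $U=P(X\times\{0\})$, which is proper because $r\not\equiv1$.
Since $T^j\varphi(x)\notin U$ for $0<j<r(x)$, Equation \eqref{eq:height} reads $\varphi\circ T=T_U\circ\varphi$.
\end{proof}

\subsection{Spacing out the returns}

Taking powers of a self-induction need not remove the value $1$ from its height.
For example, the Chacon substitution $0\mapsto0010$, $1\mapsto1$ is a self-induction of its subshift, and all its powers have height $1$ wherever $x_0=1$.
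However, some power always has height at least $2$ on average, and condition (b) leaves us free to slide it along the orbits.

\begin{proposition}\label{prop:space}
Every self-induced minimal Cantor system has a self-induction whose height is everywhere at least $2$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a self-induction of height $r$.
Choose $N$ such that any $N$ consecutive points of an orbit include one where $r\geq2$.
By \eqref{eq:height}, for $n,k\geq0$ we have $\varphi^n(T^kx)=T^{t_{n,k}(x)}\varphi^n(x)$, where the continuous functions $t_{n,k}$ are given by
$$
t_{0,k}(x)=k,\qquad t_{n+1,k}(x)=\sum_{0\leq i<t_{n,k}(x)}r\bigl(T^i\varphi^n(x)\bigr).
$$
When this sum has at least $N$ terms, it exceeds its number of terms.
So $t_{n,N}\geq N+n$ by induction.
Writing $t_k=t_{N,k}$, we have
$$
t_0=0,\qquad t_N\geq2N,\qquad t_{k+1}(x)=t_1(x)+t_k(Tx),
$$
where the last identity comes from computing $\varphi^N(T^k(Tx))$ in two ways.
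Set
$$
g(x)=\min_{0\leq k<N}\bigl(t_k(x)-2k\bigr),\qquad \psi(x)=T^{g(x)}\varphi^N(x).
$$
These maps are continuous, and $\psi(Tx)=T^{\rho(x)}\psi(x)$ with
$$
\rho(x)=t_1(x)+g(Tx)-g(x)=2+\min_{1\leq k\leq N}\bigl(t_k(x)-2k\bigr)-g(x)\geq2 .
$$
The inequality holds because the term of index $N$ is non-negative, while the term of index $0$ that it replaces is zero.

Condition (b) of Lemma \ref{lem:tower} holds for $\varphi$, hence for $\varphi^N$.
It also holds for $\psi$, since $\psi(x)$ is in the orbit of $\varphi^N(x)$.
Thus $\psi$ is a self-induction of height $\rho$.
\end{proof}

\section{Characterization by generalized substitutions}\label{sec:general}

\subsection{Substitutions on compact alphabets}

We use the terminology of \cite{DOP}.
An \emph{alphabet space} is a compact zero-dimensional metric space $K$ with more than one point.
The set of words $K^+=\bigsqcup_{m\geq1}K^m$ carries the disjoint union topology.
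We denote by $S$ the shift on $K^{\mathbb Z}$ and put $x[i,j]=x_i\cdots x_j$.

A \emph{generalized substitution} is a continuous map $\sigma\colon K\to K^+$.
The length $|\sigma(a)|$ is then locally constant.
So concatenation extends $\sigma$ to continuous self-maps of $K^+$ and of $K^{\mathbb Z}$, with $\sigma(x_0)$ starting at position $0$ in $\sigma(x)$.
We have
\begin{equation}\label{eq:shift}
\sigma(Sx)=S^{|\sigma(x_0)|}\sigma(x).
\end{equation}
The \emph{language} $\mathcal L(\sigma)$ is the closure of the set of subwords of the words $\sigma^n(a)$, for $a\in K$ and $n\geq0$.
By continuity, it is stable under $\sigma$ and under taking subwords.
Let $X_\sigma\subset K^{\mathbb Z}$ be the set of sequences whose subwords all lie in $\mathcal L(\sigma)$.
It is closed and shift-invariant, and $\sigma(X_\sigma)\subset X_\sigma$.

\begin{definition}\label{def:sub}
A generalized substitution $\sigma$ is
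\begin{itemize}
\item \emph{primitive} if, for each non-empty open set $V\subset K$, there is $n_0$ such that $\sigma^n(a)$ has a letter in $V$ for all $n\geq n_0$ and $a\in K$;
\item \emph{aperiodic} if $S$ has no periodic point in $X_\sigma$;
\item \emph{recognizable} if each point of $X_\sigma$ equals $S^j\sigma(x)$ for exactly one pair $(x,j)$ with $x\in X_\sigma$ and $0\leq j<|\sigma(x_0)|$.
\end{itemize}
\end{definition}

Thus recognizability means that each point of $X_\sigma$ is cut in exactly one way into words $\sigma(x_k)$ with $x\in X_\sigma$, the word covering the origin having index $0$.
For finite $K$, primitivity has its usual meaning.

The next lemma is known \cite{DOP,MRW}.
The usual argument for finite alphabets proves it, with clopen sets of words in place of single words.

\begin{lemma}\label{lem:minimal}
Let $\sigma$ be primitive.
Then $X_\sigma$ is non-empty, and each of its points has a subword in each clopen set $O\subset K^m$ that meets $\mathcal L(\sigma)$.
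In particular, $(X_\sigma,S)$ is minimal.
\end{lemma}

\begin{proof}
Primitivity, applied to two disjoint non-empty open sets, gives a power of $\sigma$ whose images all have length at least $2$.
So $\mathcal L(\sigma)$ has words of every length, and $X_\sigma\neq\emptyset$ by compactness.

Since $O$ is open, for some $j$ the letters $a$ such that $\sigma^j(a)$ has a subword in $O$ form a non-empty open set.
By primitivity, there is then an $n$ such that $\sigma^n(b)$ has a subword in $O$ for every $b\in K$.
Let $M=\max_b|\sigma^n(b)|$.
If a word of length $2M$ occurs in some $\sigma^k(a)$, then $k>n$, so this word contains a whole $\sigma^n(b)$ and has a subword in $O$.
Since $O$ is closed, every word of length $2M$ in $\mathcal L(\sigma)$ has a subword in $O$, and hence so does every point of $X_\sigma$.
Minimality follows, as the sets $\{x\in X_\sigma:x[i,i+m-1]\in O\}$ form a basis of $X_\sigma$.
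\end{proof}

The proof also shows that the subwords of the iterates of any single letter $b$ are dense in $\mathcal L(\sigma)$.
So, for primitive $\sigma$, this language is the same as in \cite{DOP}, where the closure is taken for each letter separately.

\subsection{Reading the substitution on the orbits}

The following lemma serves for both finite and infinite alphabets.

\begin{lemma}\label{lem:coding}
Let $\varphi$ be a self-induction of height $r\geq2$ of a minimal Cantor system $(X,T)$.
Let $\pi$ be a continuous map from $X$ onto an alphabet space $K$ such that $h\colon x\mapsto(\pi(T^nx))_{n\in\mathbb Z}$ is injective.
Suppose that a generalized substitution $\sigma$ on $K$ satisfies
\begin{equation}\label{eq:sub}
\sigma(\pi(x))=\pi(\varphi(x))\,\pi(T\varphi(x))\cdots\pi\bigl(T^{r(x)-1}\varphi(x)\bigr)\qquad(x\in X).
\end{equation}
Then $\sigma$ is primitive, aperiodic and recognizable, and $h$ is a conjugacy from $(X,T)$ onto $(X_\sigma,S)$.
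\end{lemma}

\begin{proof}
The map $h$ is a conjugacy onto the minimal system $(Y,S)$, where $Y=h(X)$.
Concatenating \eqref{eq:sub} along an orbit and using \eqref{eq:height}, we get
$$
\sigma\circ h=h\circ\varphi .
$$
So $\sigma^n(\pi(x))$ occurs in $h(\varphi^n(x))$, and its length is at least $2^n$.
For every non-empty open set $V\subset K$, the set $\pi^{-1}(V)$ is visited with bounded gaps.
Hence $\sigma$ is primitive.

The words of length $m$ occurring in $Y$ form the compact set $\{y[0,m-1]:y\in Y\}$.
Since all the words $\sigma^n(a)$ occur in $Y$, so do all the words of $\mathcal L(\sigma)$.
As $Y$ is closed and shift-invariant, this gives $X_\sigma\subset Y$.
But $X_\sigma$ is non-empty and $Y$ is minimal, so $X_\sigma=Y$.
In particular $\sigma$ is aperiodic.

Finally, $h$ carries $T$, $\varphi$ and $r$ to $S$, $\sigma$ and $y\mapsto|\sigma(y_0)|$.
It therefore turns condition (c) of Lemma \ref{lem:tower} into recognizability.
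\end{proof}

\begin{theorem}[Durand--Ormes--Petite]\label{thm:general}
If $\sigma$ is a primitive, aperiodic, recognizable generalized substitution, then $(X_\sigma,S)$ is a minimal Cantor system and $\sigma$ is a self-induction of it.
Conversely, every self-induced minimal Cantor system is conjugate to $(X_\sigma,S)$ for such a $\sigma$.
\end{theorem}

\begin{proof}
\textbf{From substitutions to self-inductions.}
By Lemma \ref{lem:minimal}, $(X_\sigma,S)$ is minimal.
An isolated point would be periodic, by bounded gaps, so $X_\sigma$ is a Cantor set.
By primitivity the clopen set $\{a\in K:|\sigma(a)|\geq2\}$ is non-empty, and Lemma \ref{lem:minimal} shows that $r(x)=|\sigma(x_0)|$ is not identically $1$ on $X_\sigma$.
In view of \eqref{eq:shift}, Lemma \ref{lem:tower} applies, and its condition (c) is recognizability.

\medskip

\textbf{From self-inductions to substitutions.}
Proposition \ref{prop:space} provides a self-induction $\varphi$ of height $r\geq2$.
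Take $K=X$ and $\pi=\mathrm{id}$, and define $\sigma$ by \eqref{eq:sub}.
It is continuous because $r$ is locally constant.
Lemma \ref{lem:coding} concludes.
\end{proof}

\section{Expansive and equicontinuous systems}\label{sec:special}

\subsection{Expansive systems: finite alphabets}

A system is \emph{expansive} if there is $\delta>0$ such that $\sup_{n\in\mathbb Z}d(T^nx,T^ny)>\delta$ whenever $x\neq y$.
Subshifts on finite alphabets are expansive.
Conversely, coding the orbits of an expansive Cantor system by a finite clopen partition of mesh less than $\delta$ gives a conjugacy onto such a subshift.

\begin{theorem}[Durand--Ormes--Petite]\label{thm:expansive}
A minimal Cantor system is expansive and self-induced if and only if it is conjugate to $(X_\sigma,S)$ for a primitive, aperiodic, recognizable substitution $\sigma$ on a finite alphabet.
\end{theorem}

\begin{proof}
The condition is sufficient by Theorem \ref{thm:general}.
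For necessity, we may assume that the system is a subshift $(X,S)$ on a finite alphabet.
Let $\varphi$ be a self-induction of height $r\geq2$, given by Proposition \ref{prop:space}.
The word $w(x)=\varphi(x)[0,r(x)-1]$ is a locally constant function of $x$, so for some $s\geq1$ it depends only on $x[-s,s]$.
By \eqref{eq:height},
$$
\varphi(x)=\cdots w(S^{-2}x)\,w(S^{-1}x)\,.\,w(x)\,w(Sx)\,w(S^2x)\cdots .
$$
Put $\pi(x)=x[-2s,2s]$.
The associated coding $h$ is injective, and $K=\pi(X)$ is finite with at least two elements.

The letter $\pi(x)$ determines the words $w(S^ix)$ for $|i|\leq s$.
Each of them has length at least $2$, so $\pi(x)$ determines $r(x)$ and $\varphi(x)[-2s,r(x)-1+2s]$.
It therefore determines $\pi(S^j\varphi(x))$ for $0\leq j<r(x)$.
Thus \eqref{eq:sub} defines a substitution on $K$, and Lemma \ref{lem:coding} concludes.
\end{proof}

Moss\'e's theorem \cite{Mos92,Mos96} states that a primitive aperiodic substitution on a finite alphabet is recognizable; see \cite{BPR} for the formulation used in Definition \ref{def:sub}.
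The word ``recognizable'' may therefore be omitted from Theorem \ref{thm:expansive}.
So may ``aperiodic'', which is automatic for a minimal Cantor system.

\subsection{Equicontinuous systems: odometers}

Let $(p_n)$ be a strictly increasing sequence of positive integers, each dividing the next.
The \emph{odometer} in base $(p_n)$ is the map $T\colon x\mapsto x+1$ on the ring $X=\varprojlim\mathbb Z/p_n\mathbb Z$.
Up to conjugacy, odometers are exactly the equicontinuous minimal Cantor systems \cite{Kur}.
For completeness we prove \cite[Proposition 11]{DOP} from their periodic structure, a possibility mentioned in that paper.
We write $v_p$ for the $p$-adic valuation.

\begin{proposition}\label{prop:odo}
For the odometer in base $(p_n)$, these three conditions are equivalent.
\begin{itemize}
\item[(a)] It is self-induced.
\item[(b)] For some prime $p$, the sequence $(v_p(p_n))$ is unbounded.
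\item[(c)] For some prime $p$, it factors onto the odometer on $\mathbb Z_p$.
\end{itemize}
\end{proposition}

\begin{proof}
A locally constant function on $X$ depends on a single coordinate, so it is $T^{p_m}$-invariant for all large $m$.

(a) $\Rightarrow$ (b).
Let $\varphi$ be a self-induction of height $r$.
For large $n$, the average of $r$ over $p_n$ consecutive points of an orbit is a rational number $\lambda>1$, independent of $n$ and of these points.
The clopen set $\varphi(\{x:x_n=0\})$ then has constant return time $\lambda p_n$.
It is $T^{p_m}$-invariant for some $m$, so $\lambda p_n$ divides $p_m$.
Fix a prime $p$ with $v_p(\lambda)>0$.
For every large $n$ we have found $m$ with $v_p(p_m)>v_p(p_n)$.

(b) $\Rightarrow$ (a) and (c).
By the Chinese remainder theorem, $X=\mathbb Z_p\times G$ for a compact ring $G$ in which $p$ is invertible.
This gives (c).
Multiplication by $p$ is a homeomorphism onto the proper clopen set $p\mathbb Z_p\times G$, whose return time is $p$.
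Since $p(x+1)=px+p$, it is a self-induction.

(c) $\Rightarrow$ (b).
The factor map, reduced modulo $p^k$, is locally constant.
It is thus $T^{p_m}$-invariant for some $m$, so $p^k$ divides $p_m$.
\end{proof}

\end{document}
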